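\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\half}{\tfrac12}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title{Residue formulae for the fundamental Hochschild cocycle of $G_q$\\ from spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simply connected simple compact Lie group $G$ and every $q\in(0,1)$, a spectral triple over $G_q$ is constructed whose twisted residue cocycle represents the fundamental Hochschild class in degree $\dim G$. The commutators are bounded and no part of the Hilbert space is discarded. For $SU_q(2)$ the isospectral Dirac operator itself has this property. The twisted trace is summed one eigenspace of $|\D|$ at a time, and we prove that no spectral triple compatible with the modular group makes all the operators involved trace class.
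\end{abstract}

\section{Introduction}

The purpose of this paper is to recover the homological dimension of the quantum groups $G_q$ from spectral triples in Connes' original sense.

The isospectral Dirac operator on $SU_q(2)$ was found in \cite{DLSSV}, and Neshveyev and Tuset \cite{NT1} constructed its analogue for all $G$. For $SU_q(2)$, the degree three term of the local index formula is a Hochschild coboundary \cite{C2,DLSSV2}. Twisting the coefficients restores a class in the classical dimension. This was shown by Hadfield and Kr\"ahmer \cite{HK1,HK2} for $SU_q(2)$, where the twist is the inverse of the modular automorphism $\vartheta$, and by Brown and Zhang \cite{BZ} for general $G$.

Following work on the Podle\'s sphere \cite{KW}, Kr\"ahmer, Rennie and Senior \cite{KRS} expressed this fundamental class of $SU_q(2)$ as a residue. Their operator has unbounded commutators with the algebra, and their trace is restricted to a subspace which the algebra does not preserve. Kaad and Senior \cite{KaS} obtained bounded twisted commutators, but the resulting local cocycles are coboundaries. Rennie, Sitarz and Yamashita \cite{RSY} showed that the sign of the isospectral operator has a twisted Chern character with nontrivial Hochschild class. That cocycle is not given by a residue. We know of no earlier residue formula for the fundamental class of $G_q$ that uses a spectral triple, and of none at all in higher rank.

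Let $\Delta$ implement $\vartheta$, let $\gamma$ be the grading, and let $E_\lambda$ be the eigenprojections of $|\D|$. With $m=\dim G$ we study
\begin{equation}\label{eq:res}
\phi_{\mathrm{res}}(x_0,\dots,x_m)=\Res_{z=m}\sum_\lambda(1+\lambda^2)^{-z/2}\,
\Tr\big(\gamma\Delta^{-1}E_\lambda\, x_0[\D,x_1]\cdots[\D,x_m]\,E_\lambda\big).
\end{equation}
Theorem \ref{thm:su2} shows that for the unmodified triple of \cite{DLSSV} this residue exists and is a nonzero multiple of the fundamental cocycle. Thus a single equivariant, $3^+$-summable spectral triple carries both the fundamental Hochschild class and a nontrivial $K$-homology class. Theorem \ref{thm:main} produces, for every $G$ and $q$, a spectral triple for which \eqref{eq:res} is a nonzero multiple of the fundamental cocycle. This triple is built for the purpose, and we do not claim that it is $G_q$-equivariant.

Section \ref{sec:back} embeds $\mathcal O(G_q)$ into a quantum torus. In Section \ref{sec:hom} the embedding is used to write down the fundamental cocycle explicitly for all $G$. Section \ref{sec:nogo} proves that the sum in \eqref{eq:res} can never be replaced by the trace of a trace class operator. The two spectral triples are described in Section \ref{sec:triples}, and their residues are computed in Section \ref{sec:res}.

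\section{Background on $G_q$}\label{sec:back}

Fix $q\in(0,1)$ and a simply connected simple compact Lie group $G$ with maximal torus $T$, rank $r$ and $N$ positive roots, so that $m=2N+r$. We identify the weight lattice with $\Z^r$ using the fundamental weights. Short roots satisfy $(\alpha,\alpha)=2$, and $\rho$ is half the sum of the positive roots.

The Hopf $*$-algebra $\A=\mathcal O(G_q)$ is spanned by the matrix coefficients $C_{v,v'}=\langle v,\,\cdot\;v'\rangle$ of the finite dimensional unitary type 1 representations of $U_q(\mathfrak g)$; see \cite{KS,KoS}. If $v,v'$ have weights $\mu,\nu$, we say that $x=C_{v,v'}$ has left weight $\mu$ and right weight $\nu$. The modular automorphism and the antipode then satisfy
\begin{equation}\label{eq:mod}
\vartheta(x)=q^{-(2\rho,\mu+\nu)}x,\qquad S^2(x)=q^{(2\rho,\mu-\nu)}x .
\end{equation}
For $SU_q(2)$ we use the generators of \cite{KRS}, with $a^*=d$, $b=-qc^*$ and
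\[
ab=qba,\quad ac=qca,\quad bc=cb,\quad ad=1+qbc,\quad da=1+q^{-1}bc .
\]
The left and right weights of $a,b,c,d$ are $\pm\alpha/2$, with signs $(-,-)$, $(-,+)$, $(+,-)$, $(+,+)$.

\subsection{Covariant spectral triples}

A spectral triple over $\A$ consists of a unital $*$-representation on a Hilbert space $\cH\ne0$ and a self-adjoint operator $\D$ with compact resolvent, such that each $x\in\A$ preserves the domain of $\D$ and $[\D,x]$ is bounded. In the even case $\gamma$ denotes the grading, and in the odd case $\gamma=1$. We call the triple \emph{covariant} if it comes with a positive injective self-adjoint operator $\Delta$ such that the unitaries $\Delta^{is}$ commute with $\D$ and $\gamma$, and
\[
\Delta^{is}x\Delta^{-is}=\theta^{-is}x\qquad\text{whenever }\vartheta(x)=\theta x .
\]
There is then an orthonormal basis of joint eigenvectors of $\D$ and $\Delta$. For a bounded operator $\omega$ and an eigenvalue $\lambda$ of $|\D|$ we put
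\[
T_\lambda(\omega)=\Tr(\gamma\Delta^{-1}E_\lambda\omega E_\lambda),\qquad
\zeta_\omega(z)=\sum_\lambda T_\lambda(\omega)(1+\lambda^2)^{-z/2}.
\]
Each $T_\lambda(\omega)$ is a trace on a finite dimensional space.

\subsection{The Soibelman embedding}

Fix a reduced expression $s_1\cdots s_N$ of the longest Weyl group element, where $s_j$ is the reflection in a simple root $\alpha_j$. Put
\[
q_j=q^{(\alpha_j,\alpha_j)/2},\qquad w_j=s_j\cdots s_N,\qquad
\beta_j=s_1\cdots s_{j-1}\alpha_j,\qquad p_j=\langle2\rho,\beta_j^\vee\rangle>0 .
\]
Take invertible variables $u_1,k_1,\dots,u_N,k_N,t_1,\dots,t_r$ which commute, except that $u_jk_j=q_jk_ju_j$. Order their exponents lexicographically. The formal series with well-ordered support form a skew field $\F$ (the Malcev--Neumann construction), which contains all power series in the $k_j$. On finite sums of elements $u^nf(k)t^\nu$, with $f$ a power series, we use the involution for which $u_j,t_i$ are unitary and $k_j$ is self-adjoint. Set
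\[
a_j=u_j(1-k_j^2)^{1/2},\qquad d_j=a_j^*=(1-k_j^2)a_j^{-1},\qquad K=k_1^{p_1}\cdots k_N^{p_N}.
\]
A \emph{monomial} will mean a product of integer powers of the $a_l,k_l,t_i$. The monomials involving only indices $l\ge j$ span a quantum torus $Q_j\subset\F$.

Let $\pi_j:\A\to\mathcal O(SU_{q_j}(2))\to\F$ be restriction to the subgroup attached to $\alpha_j$, followed by
\[
a\mapsto a_j,\qquad b\mapsto-q_jk_j,\qquad c\mapsto k_j,\qquad d\mapsto d_j .
\]
Its image $\B_j$ is isomorphic to $\mathcal O(SU_{q_j}(2))/(b+q_jc)$, which acts on $\ell^2(\mathbb N_0)$ by $k_je_n=q_j^ne_n$ and $a_je_n=(1-q_j^{2n})^{1/2}e_{n-1}$. Let $\Pi_{N+1}:\A\to\C[T]=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$ be restriction to $T$, and define $*$-homomorphisms
\[
\Pi_j(x)=\sum\pi_j(x_{(1)})\,\Pi_{j+1}(x_{(2)})\in Q_j .
\]
Then $\Pi_1$ takes values in $\B_1\ox\cdots\ox\B_N\ox\C[T]$, and gives Soibelman's representation on $\ell^2(\mathbb N_0)^{\ox N}\ox L^2(T)$. The Haar state factors through this representation \cite{RY} and is faithful on $\A$. Hence $\Pi_1$ is injective, and we use it to regard $\A$ as a subalgebra of $\F$.

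\begin{lemma}\label{lem:weights}
Let $x$ have left weight $\mu$ and right weight $\nu$. Every monomial occurring in $\Pi_j(x)$ has $t$-exponent $\nu$, and its $a_l$-exponents $n_l$ satisfy
\[
\mu=w_j\nu-\sum_{l\ge j}n_l\,s_j\cdots s_{l-1}\alpha_l .
\]
Moreover $\vartheta(x)=K^{-1}xK$.
\end{lemma}

\begin{proof}
If $a_j^nk_j^h$ occurs in $\pi_j(x)$, then $\mu=s_j\nu-n\alpha_j$. Indeed $\mu-\nu\in\Z\alpha_j$, and the pairing with $\alpha_j^\vee$ is checked on $a,b,c,d$. Iterating gives the first claim. For $j=1$ it yields $(2\rho,\mu+\nu)=-\sum n_l(2\rho,\beta_l)$, because $w_1\rho=-\rho$. So $\vartheta$ multiplies $x$ by $\prod q_l^{n_lp_l}$, as does conjugation by $K^{-1}$.
\end{proof}

Let $F_j\subset\F$ be the skew field generated by $\Pi_j(\A)$, and put $F=F_1$. The next lemma is in the spirit of Feigin's conjecture \cite{Be}. The computation with extremal vectors in its proof goes back to Soibelman; see \cite{KoS}.

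\begin{lemma}\label{lem:birat}
There is $M\ge1$ such that all $a_j^M$, $k_j^M$, $t_i^M$ lie in $F$.
\end{lemma}

\begin{proof}
In the irreducible module of highest weight $\rho$, let $v_j$ be a unit vector of weight $w_j\rho$, with $w_{N+1}=1$. Put $V_j=U_q(\mathfrak b^+)v_j$. For the copy of $U_{q_j}(\mathfrak{sl}_2)$ attached to $\alpha_j$, the vectors $v_{j+1}$ and $v_j$ are the highest and lowest weight vectors of a submodule of spin $h/2$, where $h=\langle w_{j+1}\rho,\alpha_j^\vee\rangle\ge1$. So $V_j$ contains $V_{j+1}$ and is stable under this copy. By downward induction, $\Pi_j(C_{v,v_{N+1}})=0$ for $v\perp V_j$.

The only weight of $V_{j+1}$ in $w_{j+1}\rho+\Z\alpha_j$ is $w_{j+1}\rho$. Hence for $v$ with weight in this coset,
\[
\Pi_j(C_{v,v_{N+1}})=\pi_j(C_{v,v_{j+1}})\,y_{j+1},\qquad\text{where}\quad y_j:=\Pi_j(C_{v_j,v_{N+1}}).
\]
For the two lowest weight vectors $v$ of the spin $h/2$ submodule, $C_{v,v_{j+1}}$ restricts to nonzero multiples of $b^h$ and $b^{h-1}d$. It follows inductively that $y_j\neq0$, and $\Pi_j(\A)$ contains $k_j^hy_{j+1}$, $k_j^{h-1}d_jy_{j+1}$ and their adjoints. Therefore $F_j$ contains $k_j^{-1}d_j$, $a_jk_j^{-1}$ and their product $k_j^{-2}-1$. In particular it contains $k_j^2$ and every word of even length in $a_j,d_j,k_j$.

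Now let $x$ have left weight $\mu$. In the identity
\[
\Pi_{j+1}(x)=\sum\pi_j(S(x_{(1)}))\,\Pi_j(x_{(2)})
\]
the first factors are combinations of words of length congruent to $\langle\mu,\alpha_j^\vee\rangle$ modulo $2$. Thus $k_j^{\langle\mu,\alpha_j^\vee\rangle}\Pi_{j+1}(x)\in F_j$. By Lemma \ref{lem:weights}, $\mu$ is a fixed linear function of the exponents of any monomial in $\Pi_{j+1}(x)$. So there is an injective homomorphism $\iota:Q_{j+1}\to Q_j$, multiplying each monomial by a power of $k_j$, with $\iota(\Pi_{j+1}(\A))\subset F_j$. It extends to the skew fields of fractions, whence $\iota(F_{j+1})\subset F_j$.

Since $F_j$ also contains $k_j^2$ and $a_jk_j^{-1}$, downward induction shows that the exponents of the monomials in $F_j$ have finite index in the exponent lattice of $Q_j$.
\end{proof}

\begin{corl}\label{cor:centre}
An element of $\F$ commuting with $\A$ is a series in the $t_i$ alone. The central elements and the units of $\A$ are scalars.
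\end{corl}

\begin{proof}
A series commuting with all $k_j^M$ involves no $u_j$. If it also commutes with $a_j^M$, then it commutes with $u_j^M$, and so involves no $k_j$.

Setting all $k_j=0$ turns $x\in\A$ into the function $x|_T(\alpha_1^\vee(u_1^{-1})\cdots\alpha_N^\vee(u_N^{-1})t)$. For central $x$ this function equals $x$ and is independent of $u$. It is then constant, since the coroot circles generate $T$.

A unit $x$ of $\A$ is a unit of $Q_1$, hence a multiple of a monomial. It involves no $k_j$, because neither $x$ nor $x^{-1}$ has negative powers of $k_j$. The same applies to $x^*x$, which is therefore a scalar. As $(a_j^n)^*a_j^n$ is not constant for $n\ne0$, the element $x$ involves no $a_j$ and is central.
\end{proof}

\section{Twisted homology and cohomology}\label{sec:hom}

For an automorphism $\sigma$, let ${}_\sigma\A$ denote $\A$ with the left action twisted by $\sigma$. A $\sigma$-twisted Hochschild $n$-cocycle is a functional on $\A^{\ox(n+1)}$ which annihilates all boundaries
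\[
\sum_{i=0}^n(-1)^ix_0\ox\cdots\ox x_ix_{i+1}\ox\cdots\ox x_{n+1}+(-1)^{n+1}\sigma(x_{n+1})x_0\ox x_1\ox\cdots\ox x_n .
\]
The twisted cohomology in degree $n$ is the dual space of $H_n(\A,{}_\sigma\A)$.

\begin{thm}[{\cite[Theorem 3.4, Corollaries 4.6 and 5.2]{BZ}, \cite{VdB}}]\label{thm:BZ}
The algebra $\A$ is a noetherian domain. It has a character $\chi$ whose winding automorphisms $\xi_L(x)=\sum\chi(x_{(1)})x_{(2)}$ and $\xi_R(x)=\sum x_{(1)}\chi(x_{(2)})$ have the following properties.
\begin{enumerate}
\item $S^4=\xi_R\xi_L^{-1}$ up to an inner automorphism.
\item With $\sigma=(S^2\xi_L)^{-1}$, there are isomorphisms, natural in the bimodule $\mathcal M$,
\[
H_m(\A,\mathcal M)\cong\{y\in\mathcal M: xy=y\sigma(x)\ \text{for all }x\in\A\}.
\]
\end{enumerate}
\end{thm}

The cited results require $\A$ to be AS-regular of dimension $m$, and this holds for every $q\in(0,1)$. Indeed, $\A$ is a noetherian domain of finite global dimension satisfying conditions (H1) and (H2) of \cite[Theorems 1.9 and 2.6]{GZ}. The remaining condition (H3), that maximal ideals have finite codimension, is proved in \cite{Y}. Hence $\A$ is Auslander-regular and Cohen--Macaulay by \cite[Theorem 0.2]{GZ}, and AS-regular by \cite[Lemma 6.1]{BZ}. Its dimension is its Gelfand--Kirillov dimension, which is $m$.

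The constant term $\CT:\F\to\C$ is a trace. Let $\partial_1,\dots,\partial_m$ be the derivations of $\F$ which multiply each term of a series by its exponent of $u_1,k_1,\dots,u_N,k_N,t_1,\dots,t_r$ respectively. As for the fundamental cocycle of a noncommutative torus \cite{C}, the Leibniz rule shows that
\[
\Phi(y_0,\dots,y_m)=\sum_{\tau\in S_m}\sgn(\tau)\,\CT\big(y_0\,\partial_{\tau(1)}(y_1)\cdots\partial_{\tau(m)}(y_m)\big)
\]
is an untwisted Hochschild cocycle on $\F$. By Lemma \ref{lem:weights},
\begin{equation}\label{eq:phi}
\varphi(x_0,\dots,x_m):=\Phi(K^{-1}x_0,x_1,\dots,x_m)
\end{equation}
is a $\vartheta^{-1}$-twisted cocycle on $\A$. The following theorem justifies calling it the \emph{fundamental cocycle}. The form of $\sigma$ is determined for $SL(n)$ in \cite{BZ}, and the general case comes out of our proof.

\begin{thm}\label{thm:fund}
We have $\sigma=\vartheta^{-1}$ and $H_m(\A,{}_{\vartheta^{-1}}\A)\cong\C$, and $\varphi$ is nonzero on this space.
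\end{thm}

\begin{proof}
By Theorem \ref{thm:BZ} and Corollary \ref{cor:centre}, $H_m(\A,{}_\sigma\A)\cong\C$. Let $\mathbf c=\sum x_0\ox\cdots\ox x_m$ be a cycle corresponding to $1$.

\emph{Step 1: comparison with a torus cycle.}
Let $y_1,\dots,y_m\in F$ be the elements $a_1^M,k_1^M,\dots,t_r^M$ of Lemma \ref{lem:birat}. They commute up to scalars, so
\[
\mathbf c'=\sum_{\tau\in S_m}\sgn(\tau)\,(y_{\tau(1)}\cdots y_{\tau(m)})^{-1}\ox y_{\tau(1)}\ox\cdots\ox y_{\tau(m)}
\]
is a Hochschild cycle of $F$: each inner face cancels under a transposition, and the two outer faces cancel under a cyclic permutation. Each $y_l^{-1}\partial_i(y_l)$ is a power series in the $k_j$ with constant term $M\delta_{il}$. Hence $\Phi(\mathbf c')=m!\,M^m$.

Since $F$ is an Ore localisation of $\A$, the map $H_m(\A,F)\to H_m(F,F)$ is an isomorphism. So $\mathbf c'$ corresponds to some $y\in F$ with $xy=y\sigma(x)$ for all $x\in\A$. Naturality for the bimodule map ${}_\sigma\A\to F$, $x\mapsto yx$, gives
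\begin{equation}\label{eq:compare}
\sum\Phi(yx_0,x_1,\dots,x_m)=\Phi(\mathbf c')\ne0 .
\end{equation}
In particular $y\neq0$.

\emph{Step 2: the twist.}
Let $\mathbf C$ be the matrix of coefficients of an irreducible module $V$ in an orthonormal weight basis. Put $X=\chi(\mathbf C)$, and let $Z$ act by $q^{(2\rho,\mu)}$ in weight $\mu$. Inner automorphisms of $\A$ are trivial by Corollary \ref{cor:centre}, so $Z^2\mathbf CZ^{-2}=X^{-1}\mathbf CX$. By Schur's lemma $X=z_V^{-1}Z^{-2}$ for a scalar $z_V$, and then \eqref{eq:mod} gives $\sigma(\mathbf C)=z_V\vartheta^{-1}(\mathbf C)$.

Some tensor power of $V$ contains the trivial module, so $z_V$ is a root of unity. Comparing lowest terms in $xy=y\sigma(x)$, for an entry $x$ of $\mathbf C$, shows that $z_V$ is a real power of $q$. Hence $z_V=1$ and $\sigma=\vartheta^{-1}$.

\emph{Step 3: the pairing.}
Now $yK$ commutes with $\A$, so $y=f(t)K^{-1}$ for a series $f$, by Corollary \ref{cor:centre}. The twisted Hochschild complex is graded by total right weight. Since $\sigma(\sigma(x)^*)=x^*$, the antilinear bijection
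\[
x_0\ox x_1\ox\cdots\ox x_n\mapsto\sigma(x_0^*)\ox x_n^*\ox\cdots\ox x_1^*
\]
exchanges the $i$th and $(n-i)$th face maps. It also negates weights. The one-dimensional space $H_m(\A,{}_\sigma\A)$ therefore has weight zero, and we may choose $\mathbf c$ of total $t$-exponent zero. The left side of \eqref{eq:compare} is then $\CT(f)\,\varphi(\mathbf c)$, so $\varphi(\mathbf c)\ne0$.
\end{proof}

For $SU_q(2)$ we need the values of $\varphi$ on words in the letters $a,d,c,c^*$. For such a word $x$ put $\bn(x)=(\#a-\#d,\ \#c^*,\ \#c)\in\Z^3$.

\begin{lemma}\label{lem:su2phi}
Let $G=SU(2)$ and let $x_0,\dots,x_3$ be words. If $\bn(x_0x_1x_2x_3)=(0,1,1)$, then
\[
\varphi(x_0,\dots,x_3)=-2\,\CT(k^{-2}x_0x_1x_2x_3)\,\det\big(\bn(x_1),\bn(x_2),\bn(x_3)\big).
\]
Otherwise $\varphi(x_0,\dots,x_3)=0$. On the cycle $dvol$ of \cite[(3.1)]{KRS} we have $\varphi(dvol)=12q$.
\end{lemma}

\begin{proof}
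Here $K=k^2$, and a word with $\bn=(n_1,n_2,n_3)$ lies in $u^{n_1}k^{n_2+n_3}t^{-n_1+n_2-n_3}\C[[k^2]]$. So $\varphi$ vanishes unless $\bn(x_0x_1x_2x_3)$ is $(0,0,0)$ or $(0,1,1)$. In the first case $\partial_3=-\partial_1$ on each $x_i$, and the alternating sum is zero. In the second case only the lowest power of $k$ in each $x_i$ contributes, and the linear map $\bn\mapsto(n_1,n_2+n_3,-n_1+n_2-n_3)$ has determinant $-2$.

The cycle $dvol$ is
\[
d\ox(a\ox b\ox c-a\ox c\ox b+q\,c\ox a\ox b-q^2c\ox b\ox a+q^2b\ox c\ox a-q\,b\ox a\ox c)
\]
plus terms with first entry $c$. The latter contribute nothing, and each of the six displayed terms contributes $2q$.
\end{proof}

\section{An obstruction to summability}\label{sec:nogo}

One would like $\zeta_\omega(z)$ to be the trace of a trace class operator for large $z$. We show that this is impossible, so any formula like \eqref{eq:res} must rely on cancellation. The result is a twisted relative of Connes' obstruction to finite summability \cite{C1}.

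\begin{thm}\label{thm:nogo}
For every covariant spectral triple over $\A$ and every $n\ge0$ there are $x_0,\dots,x_n\in\A$ such that
\[
x_0[\D,x_1]\cdots[\D,x_n]\,\Delta^{-1}(1+\D^2)^{-z/2}
\]
does not extend to a trace class operator for any $z\in\C$.
\end{thm}

\begin{proof}
Let $y_i=C_{v_i,v}$, where $v$ is a unit highest weight vector of weight $\rho$ and $(v_i)$ is an orthonormal weight basis of the module it generates. Write $\vartheta(y_i)=\theta_iy_i$. Unitarity gives $\sum y_i^*y_i=1$, and the antipode axiom gives $\sum S^2(y_i)y_i^*=1$. By \eqref{eq:mod}, the products $y_I=y_{i_1}\cdots y_{i_h}$ and $\theta_I=\theta_{i_1}\cdots\theta_{i_h}$ therefore satisfy
\[
\sum_{|I|=h}y_I^*y_I=1,\qquad\sum_{|I|=h}\theta_I^{-1}y_Iy_I^*=\varrho^h,\qquad\varrho:=q^{(4\rho,\rho)}<1 .
\]
Fix a unit joint eigenvector $\psi$ of $\D$ and $\Delta$, and rescale $\Delta$ so that $\Delta\psi=\psi$. Let $\psi_h=(y_I\psi)_{|I|=h}$. This is a unit vector in a finite direct sum of copies of $\cH$, on which operators will act diagonally.

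We have $\Delta^{-1}y_I\psi=\theta_Iy_I\psi$. So for a unit vector $e$ with $\Delta^{-1}e=\delta e$,
\[
\sum_I|\langle e,y_I\psi\rangle|^2=\delta\sum_I\theta_I^{-1}|\langle y_I^*e,\psi\rangle|^2\le\delta\varrho^h .
\]
Consequently every positive finite rank operator $X$ commuting with all $\Delta^{is}$ satisfies
\begin{equation}\label{eq:key}
\langle\psi_h,X\psi_h\rangle\le\varrho^h\Tr(\Delta^{-1}X).
\end{equation}
Taking $X=P_R:=\sum_{\lambda\le R}E_\lambda$ shows that $P_R\psi_h\to0$ for each $R$. Hence $\|\D\psi_h\|\to\infty$.

The positive operator $Y=\sum_i[\D,y_i]^*[\D,y_i]=-\sum_i[\D,y_i^*][\D,y_i]$ commutes with $\Delta^{is}$, and
\[
\|\D\psi_{h+1}\|\le\|\D\psi_h\|+\langle\psi_h,Y\psi_h\rangle^{1/2}.
\]
It follows that $\|\D\psi_h\|=O(h)$, and that $\langle\psi_h,Y\psi_h\rangle\ge h^{-4}$ for infinitely many $h$. For these $h$, Jensen's inequality gives $\langle\psi_h,Y^n\psi_h\rangle\ge h^{-4n}$. With $R=h^{4n+2}$ we have $\|(1-P_R)\psi_h\|=O(h^{-4n-1})$. Thus \eqref{eq:key} yields, for infinitely many $h$,
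\begin{equation}\label{eq:growth}
\Tr(\Delta^{-1}P_RY^nP_R)\ge\half\,\varrho^{-h}h^{-4n}.
\end{equation}

The operator $Y^n$ is a finite sum of bounded operators times products of $n$ commutators. If the theorem failed, $Y^n\Delta^{-1}(1+\D^2)^{-z/2}$ would be trace class for some $z>0$. The left side of \eqref{eq:growth} would then be $O(R^z)$, which is polynomial in $h$. This is a contradiction.
\end{proof}

\section{Two spectral triples}\label{sec:triples}

\subsection{The isospectral triple over $SU_q(2)$}

We restate the formulae of \cite[Section 2]{DLSSV2} in symmetric notation. The generators called $a,b$ there are our $d,c$. The Hilbert space has an orthonormal basis $e(l,i;l',j)$ with
\[
l,l'\in\half\mathbb N_0,\qquad\varsigma:=2(l'-l)=\pm1,\qquad i=-l,\dots,l,\qquad j=-l',\dots,l' .
\]
This vector is $|l\,i\,j\uparrow\rangle$ for $\varsigma=1$ and $|l\,i\,j\downarrow\rangle$ for $\varsigma=-1$. On it, $\D$ has eigenvalue $\varsigma\lambda$, where $\lambda=l+l'+1\in\{\frac32,\frac52,\dots\}$. We let $\Delta$ have eigenvalue $q^{2(i+j)}$.

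The generator $d$ adds $(\half,\half)$ to $(i,j)$ and $c$ adds $(\half,-\half)$, so the triple is covariant. Both change $(l,l')$ by one of the \emph{moves} $(\pm\half,\pm\half)$. With $[x]=(q^{-x}-q^x)/(q^{-1}-q)$, the coefficients are $q^{(i+j-1/2)/2}$ times the following:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cc}
& d & c\\ \hline
(+,+) & q^{\frac14-\frac\lambda2}\dfrac{\sqrt{[l+i+1][l'+j+1]}}{[\lambda+\half]} & q^{\frac{\varsigma-1}4}\dfrac{\sqrt{[l+i+1][l'-j+1]}}{[\lambda+\half]}\\
(-,-) & q^{\frac14+\frac\lambda2}\dfrac{\sqrt{[l-i][l'-j]}}{[\lambda-\half]} & -q^{-\frac{\varsigma+1}4}\dfrac{\sqrt{[l-i][l'+j]}}{[\lambda-\half]}\\
(+,-) & q^{\frac12}\dfrac{\sqrt{[l+i+1][l'-j]}}{[\lambda-\half][\lambda+\half]} & -q^{-\frac14-\frac\lambda2}\dfrac{\sqrt{[l+i+1][l'+j]}}{[\lambda-\half][\lambda+\half]}\\
(-,+) & -q^{\frac12}\dfrac{\sqrt{[l-i][l'+j+1]}}{[\lambda-\half][\lambda+\half]} & -q^{-\frac14+\frac\lambda2}\dfrac{\sqrt{[l-i][l'-j+1]}}{[\lambda-\half][\lambda+\half]}
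\end{array}
\]
The move $(+,-)$ occurs only for $\varsigma=1$, and $(-,+)$ only for $\varsigma=-1$. We call these two moves \emph{flips}; they reverse $\varsigma$ and preserve $\lambda$. Each letter has one \emph{principal} move: $(+,+)$ for $d$, $(-,-)$ for $a$, $(+,-)$ for $c$, and $(-,+)$ for $c^*$.

\begin{lemma}\label{lem:moves}
Put $\epsilon=q^\lambda$ and $\eta=q^{l+i}+q^{l'+j}$, so that $\epsilon\le\eta\le2$.
\begin{enumerate}
\item There is a unitary $U$ which commutes with $a$, $d$, $\Delta$ and anticommutes with $\D$.
\item The principal moves of $a,d$ have coefficient $1+O(\eta)$, and those of $c,c^*$ have coefficient $-q^{-3/2}(1-q^2)\,\epsilon\,(1+O(\eta))$. Any other move has coefficient $O(\epsilon\eta)$ if it is a flip, and $O(\eta)$ if it is not.
\item For fixed $\lambda$ and $\varsigma$,
\[
\sum_{i,j}q^{-2(i+j)}\eta^2=O(\lambda),\qquad
\sum_{i,j}q^{-2(i+j)}\epsilon^2\eta=O(\epsilon),\qquad
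\sum_{i,j}q^{-2(i+j)}\epsilon^2=\frac{q^2}{(1-q^2)^2}+O(\epsilon).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $Ue(l,i;l',j)=\varsigma\,e(l',j;l,i)$. The exchange $(l,i)\leftrightarrow(l',j)$ fixes the first two entries of the column for $d$, and swaps the last two with a change of sign. So $U$ commutes with $d$ and hence with $a=d^*$. The remaining claims are clear.

2. Substitute $[x]=q^{-x}(1-q^{2x})/(q^{-1}-q)$. From top to bottom, the coefficients of $d$ become
\[
1+O(\eta),\qquad O(q^{l+i+l'+j}),\qquad O(\epsilon q^{l'+j}),\qquad O(\epsilon q^{l+i}),
\]
and those of $c$ become
\[
O(q^{l'+j}),\qquad O(q^{l+i}),\qquad-(q^{-1}-q)q^{\lambda-1/2}(1+O(\eta)),\qquad O(\epsilon q^{l+i+l'+j}).
\]
For $a$ and $c^*$ take adjoints, noting that a move changes $\epsilon$ and $\eta$ by bounded factors. A principal move leaves the range of $(i,j)$ only if $l+i=0$ or $l'+j=0$. Then $\eta\ge1$, so the estimate also holds for the resulting coefficient $0$.

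3. With $X=l-i$ and $Y=l'-j$ we have $q^{-2(i+j)}\epsilon^2=q^{2+2X+2Y}$ and $\eta=O(\epsilon(q^{-X}+q^{-Y}))$. Sum over $0\le X\le2l$ and $0\le Y\le2l'$.
\end{proof}

\subsection{A triple over $G_q$}

We first treat one factor $\B=\B_j$. Until the end of Lemma \ref{lem:factor} we write $q,p,u,k,a$ for $q_j,p_j,u_j,k_j,a_j$, and $\partial_u,\partial_k$ for the two derivations. The triple is a finite sum of triples of Toeplitz type (compare \cite{CI}). As in Pauli--Villars regularisation, the summands are weighted so that the exponentially growing terms cancel.

Vandermonde matrices are invertible, so there are unique real numbers $g_{ii'}$, $0\le i,i'\le p$, with
\begin{equation}\label{eq:PV}
\sum_{i,i'}g_{ii'}\,q^{ie+i'e'}=(e'-e)\,\delta_{e+e',p}\qquad(0\le e,e'\le p).
\end{equation}
They are not all zero, and $g_{i'i}=-g_{ii'}$ by uniqueness. Let $\B$ act on $\mathcal K_i=\ell^2(\{n\in\Z:n\ge-i\})$ by
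\[
ke_n=q^{n+i}e_n,\qquad ae_n=(1-q^{2(n+i)})^{1/2}e_{n-1}.
\]
Form the direct sum of the spaces $\mathcal K_i\oplus\mathcal K_{i'}$ over all pairs with $g_{ii'}>0$. On one such summand, with bases $e_n^+$ and $e_n^-$, put
\[
\gamma e_n^\pm=\pm e_n^\pm,\qquad
\Delta^{-1}e_n^\pm=g_{ii'}\,q^{-pn}e_n^\pm,\qquad
\D e_n^\pm=\begin{cases}n\,e_n^\mp&n\ge1,\\0&n\le0.\end{cases}
\]

\begin{lemma}\label{lem:factor}
These data form an even spectral triple over $\B$, and $\Delta^{-1}x\Delta$ represents $k^{-p}xk^p$. Let $\omega=y_0[\D,x_1]y_1\cdots[\D,x_l]y_l$ with all $x_i,y_i\in\B$. Then there are constants $A,B$ with
\[
T_n(\omega)=An+B+O(n^lq^n).
\]
If $l=0$ then $A=0$, and if $l=2$ then
\[
A=2\,\CT\Big(k^{-p}y_0\big(\partial_u(x_1)\,y_1\,\partial_k(x_2)-\partial_k(x_1)\,y_1\,\partial_u(x_2)\big)y_2\Big).
\]
\end{lemma}

\begin{proof}
The claim on $\Delta$ is checked on $a,a^*,k$. The algebra $\B$ is spanned by elements $x=u^hf(k)$, with $f$ a power series converging near $0$. For large $n$, writing $X=q^{n+i}$ and $Y=q^{n+i'}$, we have $xe_n^+=f(X)e^+_{n-h}$ and $xe_n^-=f(Y)e^-_{n-h}$. Hence
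\begin{equation}\label{eq:comm}
\begin{aligned}
{}[\D,x]e_n^+&=\big(-n(f(Y)-f(X))-hf(X)\big)\,e^-_{n-h},\\
[\D,x]e_n^-&=\big(n(f(Y)-f(X))-hf(Y)\big)\,e^+_{n-h}.
\end{aligned}
\end{equation}
Since $f(Y)-f(X)=O(q^n)$, the commutator is bounded.

Take all $x_i,y_i$ of this form. We may assume that $l$ is even and that the exponents of $u$ sum to zero, since otherwise $T_n(\omega)=0$ and the claims hold. For large $n$, \eqref{eq:comm} gives
\[
\langle e_n^+,\omega e_n^+\rangle=\sum_{e=0}^ln^eR_e(X,Y),\qquad
\langle e_n^-,\omega e_n^-\rangle=\sum_{e=0}^ln^eR_e(Y,X).
\]
Here $R_e$ is a convergent power series, independent of $(i,i')$ and divisible by $(Y-X)^e$. For a power series $R$, let $L(R)$ be the coefficient of $X^p$ in $(Y\partial_Y-X\partial_X)R\,|_{Y=X}$. Antisymmetry of $g$ and \eqref{eq:PV} give
\[
T_n(\omega)=\sum_en^e\sum_{i,i'}g_{ii'}\,q^{-pn}R_e(q^{n+i},q^{n+i'})=\sum_en^eL(R_e)+O(n^lq^n),
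\]
where the error comes from the terms of degree greater than $p$. As $L$ vanishes on multiples of $(Y-X)^2$, only $e=0,1$ remain, and $A=L(R_1)$.

For $l=0$ there is no term $R_1$. For $l=2$, the commutator with $x_2$ acts by the first line of \eqref{eq:comm} and that with $x_1$ by the second. Modulo $(Y-X)^2$, one obtains $R_1$ by taking the difference term from one commutator and the term with $h$ from the other. The formula for $A$ follows from
\[
(Y\partial_Y-X\partial_X)(f(Y)-f(X))\,|_{Y=X}=2Xf'(X).\qedhere
\]
\end{proof}

Denote the triple over $\B_j$ by $(\cH_j,\D_j,\gamma_j,\Delta_j)$. Over $\C[T]$ we take the flat triple
\[
\cH_{N+1}=\ell^2(\Z^r)\ox\C^{2^{\lfloor r/2\rfloor}},\qquad
\D_{N+1}(e_\nu\ox v)=\sum_i\nu_i\,e_\nu\ox\Gamma_iv,\qquad\Delta_{N+1}=1 .
\]
The $\Gamma_i$ are anticommuting self-adjoint unitaries, and $\gamma_{N+1}$ is the usual grading for even $r$ and $1$ for odd $r$. The number $\kappa=\mathrm{tr}(\gamma_{N+1}\Gamma_1\cdots\Gamma_r)$ has modulus $2^{\lfloor r/2\rfloor}$. On $\cH=\bigotimes_{j=1}^{N+1}\cH_j$ put
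\begin{equation}\label{eq:triple}
\D=\sum_{j=1}^{N+1}\gamma_1\ox\cdots\ox\gamma_{j-1}\ox\D_j\ox1\ox\cdots\ox1,\qquad\Delta=\bigotimes_j\Delta_j .
\end{equation}
Let $\gamma=\bigotimes_j\gamma_j$ for even $m$, and $\gamma=1$ for odd $m$. The algebra $\A\subset\B_1\ox\cdots\ox\B_N\ox\C[T]$ acts faithfully and has bounded commutators with $\D$. Since $\D^2=\sum_j\D_j^2$, the operator $(1+\D^2)^{-z/2}$ is trace class for $\mathrm{Re}\,z>N+r$. By Lemma \ref{lem:weights}, we have obtained a finitely summable covariant spectral triple over $\A$, of the parity of $m$.

\section{The residue Hochschild cocycle}\label{sec:res}

Throughout this section $x_0,\dots,x_m\in\A$ and $\omega=x_0[\D,x_1]\cdots[\D,x_m]$.

\begin{thm}\label{thm:su2}
For the isospectral triple over $SU_q(2)$, the series $\zeta_\omega(z)$ converges absolutely for $\mathrm{Re}\,z>3$. It extends to $\mathrm{Re}\,z>2$ with at most a simple pole at $z=3$, and
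\[
\phi_{\mathrm{res}}=-2q^{-1}\varphi,\qquad\langle\phi_{\mathrm{res}},dvol\rangle=-24 .
\]
In particular $\phi_{\mathrm{res}}$ is a $\vartheta^{-1}$-twisted Hochschild $3$-cocycle whose class generates the cohomology in degree $3$.
\end{thm}

\begin{proof}
By comparison with the Hurwitz zeta function and Lemma \ref{lem:su2phi}, it suffices to prove
\begin{equation}\label{eq:level}
T_\lambda(\omega)=-2q^{-1}\varphi(x_0,\dots,x_3)\,\lambda^2+O(\lambda)
\end{equation}
for words $x_0,\dots,x_3$ in $a,d,c,c^*$. Unless $\bn(x_0x_1x_2x_3)=(0,s,s)$ for some $s$, the operator $\omega$ shifts $(i,j)$, and both $T_\lambda(\omega)$ and $\varphi$ vanish. If $s=0$, then $U\omega U^*=-\omega$, while $U$ commutes with $\Delta$ and $E_\lambda$. Again both vanish. So let $s\ge1$.

A diagonal entry of $\omega$ is a sum over boundedly many closed paths, in which each letter makes one move. The weight of a path is the product of the coefficients of its moves and of three \emph{jumps}. These are the changes in the eigenvalue of $\D$ across $x_1$, $x_2$ and $x_3$. A jump is $O(\lambda)$ in general, and $O(1)$ if the word preserves $\varsigma$. A closed path has an even number of flips, and $\epsilon,\eta$ vary by bounded factors along it. We apply Lemma \ref{lem:moves} to three kinds of path.

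First, suppose there is no flip. Then the letters $c,c^*$ make non-principal moves and the jumps are bounded. The weight is $O(\eta^2)$, and these paths contribute $O(\lambda)$ to $T_\lambda(\omega)$.

Second, suppose there are flips, and that either some move is non-principal or there are at least four flips. The weight is $O(\lambda^3\epsilon^2\eta)$, and these paths contribute $O(\lambda^3q^\lambda)$.

In the remaining case $s=1$ and all moves are principal. There is exactly one such sequence of moves. It starts at $\varsigma=1$ if $c$ acts before $c^*$, and at $\varsigma=-1$ otherwise. Let $\lambda_1,\lambda_2$ be the values of $|\D|$ at the two flips. The letter $a$ lowers $\lambda$ by one and $d$ raises it by one, matching the relation $uk=qku$. Hence
\[
q^{\lambda_1+\lambda_2}=W\epsilon^2,\qquad W:=\CT(k^{-2}x_0x_1x_2x_3),
\]
and the coefficients multiply to $q^{-3}(1-q^2)^2W\epsilon^2(1+O(\eta))$.

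We claim that the jumps multiply to $4J\lambda^2+O(\lambda)$, where $J=\det(\bn(x_1),\bn(x_2),\bn(x_3))$. Unless $c^*$ and $c$ lie in two different words among $x_1,x_2,x_3$, at most one jump is unbounded and $J=0$. Otherwise let $c^*$ lie in $x_{\tau(2)}$ and $c$ in $x_{\tau(3)}$, with $\tau\in S_3$. Their jumps are $2\lambda+O(1)$ and $-2\lambda+O(1)$. Inspection of the six permutations shows that $\varsigma=\sgn(\tau)$ while $x_{\tau(1)}$ acts. If $\bn(x_{\tau(1)})=(n,0,0)$, the third jump is therefore $-n\sgn(\tau)=-J$. This proves the claim.

Summing over $i,j$ with Lemma \ref{lem:moves} gives $T_\lambda(\omega)=4q^{-1}WJ\lambda^2+O(\lambda)$. Since $\varphi(x_0,\dots,x_3)=-2WJ$, this is \eqref{eq:level}.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be any simply connected simple compact Lie group, of dimension $m$ and rank $r$, and let $0<q<1$. For the spectral triple \eqref{eq:triple}, the series $\zeta_\omega(z)$ converges absolutely for $\mathrm{Re}\,z>m$. It extends to $\mathrm{Re}\,z>m-1$ with at most a simple pole at $z=m$, and
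\[
\phi_{\mathrm{res}}=\frac{2\kappa\,\pi^{r/2}}{\Gamma(m/2)}\,\varphi .
\]
In particular $\phi_{\mathrm{res}}$ is a $\vartheta^{-1}$-twisted Hochschild $m$-cocycle whose class generates the cohomology in degree $m$.
\end{thm}

\begin{proof}
Both $\omega$ and formula \eqref{eq:phi} make sense on $\B_1\ox\cdots\ox\B_N\ox\C[T]$, so we may take the $x_i$ to be elementary tensors. Expanding $\D$ gives $\omega=\sum_f\omega^f$, where $f:\{1,\dots,m\}\to\{1,\dots,N+1\}$ records the summand of \eqref{eq:triple} used in each commutator. Fix $f$ and put $l_j=|f^{-1}(j)|$. Let $\omega_j$ be the product of the $j$th legs of $x_0,\dots,x_m$, in which the leg of $x_i$ is replaced by its commutator with $\D_j$ whenever $f(i)=j$.

If $l_j$ is odd for some $j\le N$, then the $j$th leg of $\omega^f$ is an odd operator and $T_\lambda(\omega^f)=0$. So assume $l_1,\dots,l_N$ are even, whence $l_{N+1}\equiv m\equiv r$ modulo $2$. Each of $\gamma_1,\dots,\gamma_N$ then occurs an odd number of times in $\gamma\omega^f$. Moving them to the left produces one sign for each pair $i<i'$ with $f(i)<f(i')$. The number of such pairs and the number $\mathrm{inv}(f)$ of inversions add up to $\sum_{j<j'}l_jl_{j'}$, which is even. Thus
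\[
\gamma\omega^f=(-1)^{\mathrm{inv}(f)}\,\gamma_1\omega_1\ox\cdots\ox\gamma_{N+1}\omega_{N+1}.
\]
By Lemma \ref{lem:factor}, the series $\zeta_{\omega^f}(z)$ is dominated by a multiple of
\[
\sum_{n\in\mathbb N_0^N,\ \nu\in\Z^r}(1+|n|^2+|\nu|^2)^{-\mathrm{Re}\,z/2}\prod_j(1+n_j),
\]
which converges for $\mathrm{Re}\,z>2N+r=m$.

The heat sum $\sum_\lambda T_\lambda(\omega^f)e^{-s\lambda^2}$ equals $(-1)^{\mathrm{inv}(f)}\prod_j\Theta_j(s)$, where $\Theta_j$ is the heat sum of $\omega_j$. For $j\le N$, let $A_j$ be the constant $A$ which Lemma \ref{lem:factor} attaches to $\omega_j$. As $s\to0$,
\[
\Theta_j(s)=\frac{A_j}{2s}+O(s^{-1/2}),\qquad
\Theta_{N+1}(s)=\CT\big(\mathrm{tr}(\gamma_{N+1}\omega_{N+1})\big)\big((\pi/s)^{r/2}+O(1)\big).
\]
The Clifford trace vanishes if $l_{N+1}<r$, and $A_j=0$ if $l_j=0$. Since $\sum l_j=2N+r$, the product is $O(s^{-(m-1)/2})$ unless
\begin{equation}\label{eq:adm}
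l_1=\dots=l_N=2,\qquad l_{N+1}=r .
\end{equation}

Suppose \eqref{eq:adm} holds. Then $A_j/2$ is the constant term of $k_j^{-p_j}$ times the $j$th legs, with $\partial_{2j-1},\partial_{2j}$ inserted antisymmetrically at the positions $f^{-1}(j)$. Likewise the Clifford trace is $\kappa$ times the last legs, with $\partial_{2N+1},\dots,\partial_m$ inserted antisymmetrically. A permutation $\tau\in S_m$ amounts to a map $f$ satisfying \eqref{eq:adm} together with an ordering of the derivations in each block. Its sign is $(-1)^{\mathrm{inv}(f)}$ times the signs of these orderings. Summing over $f$ therefore gives
\[
\Theta(s):=\sum_\lambda T_\lambda(\omega)e^{-s\lambda^2}=\kappa\,\pi^{r/2}\,\varphi(x_0,\dots,x_m)\,s^{-m/2}+O(s^{-(m-1)/2}).
\]
The function $\Theta$ is bounded for $s\ge1$. The continuation and the residue now follow from
\[
\zeta_\omega(z)=\frac1{\Gamma(z/2)}\int_0^\infty s^{z/2-1}e^{-s}\,\Theta(s)\,ds ,
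\]
and the last assertion follows from Theorem \ref{thm:fund}.
\end{proof}

\begin{corl}\label{cor:K}
There is a covariant spectral triple over $\A$ which satisfies the conclusions of Theorem \ref{thm:main}, has metric dimension $\dim G$, and represents the nonzero $K$-homology class of the Neshveyev--Tuset Dirac operator.
\end{corl}

\begin{proof}
The triple $\mathsf X$ of \cite{NT1} is equivariant for left and right translations, hence covariant, and it is isospectral to the Dirac operator of $G$. By \cite{NT2}, its class corresponds to that of the classical Dirac operator under a $KK$-equivalence, so it is nonzero. Let $\mathsf Y$ be the triple \eqref{eq:triple}.

Let a bar denote reversal of orientation, that is, $\gamma\mapsto-\gamma$ for even $m$ and $\D\mapsto-\D$ for odd $m$. This negates both the $K$-homology class and every $T_\lambda(\omega)$. Let a prime denote the replacement of $\Delta$ by $\Delta/2$. This doubles every $T_\lambda(\omega)$ and preserves the class. Then
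\[
\mathsf Y'\oplus\overline{\mathsf Y}\oplus\mathsf X\oplus\mathsf X\oplus\overline{\mathsf X}{}'
\]
has the zeta functions of $\mathsf Y$, and the class and metric dimension of $\mathsf X$.
\end{proof}

In Corollary \ref{cor:K} the Hochschild class and the $K$-homology class come from different summands, whereas in Theorem \ref{thm:su2} one operator provides both. We have not determined whether the Neshveyev--Tuset operator alone yields the fundamental cocycle when $r\ge2$.

\end{document}
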